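\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SKer}{\operatorname{SKer}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{The structured Gerstenhaber problem in characteristic $2$:\\ a short proof of the dimension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $b$ be a non-degenerate symmetric bilinear form in finite dimension over a field of characteristic $2$.
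De Seguins Pazzis has found how large a linear space of nilpotent $b$-symmetric, or $b$-alternating, endomorphisms can be.
We give a short and self-contained proof of his theorem, valid over every such field.
The main step is the expansion of a single $2$ by $2$ determinant.
\end{abstract}

\section{Introduction}

\subsection{The problem}

In all that follows, $\F$ is a field of characteristic $2$, $V$ is a vector space of finite dimension $n$ over $\F$,
and $b$ is a non-degenerate symmetric bilinear form on $V$, possibly alternating.
We write $X^\bot$ for the orthogonal complement of a subset $X$ of $V$, and $x^\bot$ for $\{x\}^\bot$.
A subspace $X$ is \textbf{totally singular} if $X \subset X^\bot$. The \textbf{Witt index} $\nu$ of $b$ is the largest dimension of a totally singular subspace.

To $u \in \End(V)$ we attach the bilinear form $c_u : (z,z') \mapsto b(z,u(z'))$.
We call $u$ \textbf{$b$-symmetric} if $c_u$ is symmetric, that is, if $u$ is self-adjoint, and \textbf{$b$-alternating} if $c_u(z,z)=0$ for all $z \in V$.
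These endomorphisms form vector spaces $\calS_b$ and $\calA_b$, with $\calA_b \subset \calS_b$ since the characteristic is $2$.
A linear subspace of $\End(V)$ is \textbf{nilpotent} if it consists of nilpotent endomorphisms.
The problem is to compute
\begin{align*}
s(b) & :=\max\{\dim \calV : \calV \text{ is a nilpotent subspace of } \calS_b\}, \\
a(b) & :=\max\{\dim \calV : \calV \text{ is a nilpotent subspace of } \calA_b\}.
\end{align*}

For $\End(V)$ itself the maximum is $\binom{n}{2}$. This is due to Gerstenhaber \cite{Gerstenhaber} for large enough fields and to Serezhkin \cite{Serezhkin} in general;
short proofs by trace orthogonality are given in \cite{Mathes,MacD}.
The version with a bilinear form was studied over algebraically closed fields in \cite{MeshulamRadwan,DKK,BukovsekOmladic}.
De Seguins Pazzis then computed the two maxima over all fields of characteristic other than $2$ in \cite{dSP1},
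where he also began the classification of the extremal spaces, continued in \cite{dSP2}.
He settled the dimension problem in characteristic $2$ in \cite{dSP3}.

\subsection{The main result}

Put $Q(x):=b(x,x)$, and call $x$ \textbf{isotropic} if $Q(x)=0$.
As $Q$ is additive and $Q(\lambda x)=\lambda^2Q(x)$, the isotropic vectors form a linear subspace. We set
$$K:=\Ker Q \qquad \text{and} \qquad \SKer Q:=K \cap K^\bot.$$

\begin{theo}[de Seguins Pazzis, theorem 1.3 of \cite{dSP3}]\label{maintheo}
With the above notation:
\begin{enumerate}[(a)]
\item $s(b)=\nu(n-\nu)$;
\item $a(b)=\nu(n-\nu-1)$ if $n \neq 2\nu+1$;
\item $a(b)=\nu(n-\nu)-\dim \SKer Q$ if $n=2\nu+1$.
\end{enumerate}
\end{theo}

The only complete proof that we know of is the original one.
When $b$ is alternating and $|\F|>n-2$, the upper bound in (b) also follows from a theorem on affine spaces of symplectic forms;
see theorem 1.1 and section 8 of \cite{dSPsymplectic}.

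Our purpose is to give a simpler proof of the whole statement.
We keep the inductive framework of \cite{dSP1,dSP3}, which parallels the proof of Gerstenhaber's inequality in \cite{MacD}:
one passes from $V$ to $x^\bot/\F x$ for an isotropic vector $x$, and one compares the vectors $u(x)$, for $u \in \calV$, with certain elements of rank at most $2$ in $\calV$.
The special example needed for (c) is Rachel Quinlan's, as reported in section 3.3 of \cite{dSP3}.
The simplification comes from three changes.
\begin{itemize}
\item One polynomial identity (Lemma \ref{keylemma}) yields both orthogonality lemmas for tensors of \cite{dSP3}, together with two further relations.
With these, the induction gives (a) directly. In \cite{dSP3} it first gives a bound that is too large by one, and the gap is closed by extending scalars and applying (b).
\item A hyperplane argument (Lemma \ref{dimlemma}) replaces the ``a-transform'' of $b$, and with it the algebraic closure of $\F$ and the normal forms of symmetric bilinear forms.
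\item We take $x$ in $\SKer Q$ whenever possible. By Lemma \ref{isotropylemma}, the case when $K$ is totally singular then needs no separate treatment.
In \cite{dSP3} that case relies on Gerstenhaber's theorem and on a lemma from \cite{dSP2}.
\end{itemize}

No result of the articles cited above is assumed. Beyond the rank theorem and the basic properties of orthogonal complements, we use two textbook facts:
the Witt index of a non-degenerate alternating form is half the dimension, and $\det(I+MN)=\det(I+NM)$ for rectangular matrices of compatible sizes over a commutative ring.

Section \ref{formsSection} records two facts on bilinear forms, Section \ref{examplesSection} constructs large nilpotent spaces,
Section \ref{toolsSection} proves the three lemmas just mentioned, and Section \ref{proofSection} carries out the induction.

\section{Two facts on symmetric bilinear forms}\label{formsSection}

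Given a non-zero isotropic vector $x$, we set $\overline{V}:=x^\bot/\F x$ and we write $\overline{b}$ and $\overline{Q}$ for the forms induced on $\overline{V}$ by $b$ and $Q$.
The space $\overline{V}$ has dimension $n-2$, and $\overline{b}$ is non-degenerate because $(x^\bot)^\bot=\F x$.

\begin{lemma}\label{quotientlemma}
The Witt index of $\overline{b}$ is $\nu-1$. If $x \in \SKer Q$, then $\SKer \overline{Q}=(\SKer Q)/\F x$.
\end{lemma}

\begin{proof}
The totally singular subspaces of $\overline{V}$ are the spaces $U/\F x$, where $U \subset V$ is totally singular and contains $x$.
Such a space $U$ can have dimension $\nu$: if a totally singular subspace $U'$ does not contain $x$, then $(U' \cap x^\bot)\oplus \F x$ is totally singular and has dimension at least $\dim U'$.
This proves the first assertion.

If $x \in \SKer Q$, then $K \subset x^\bot$ and $\Ker \overline{Q}=K/\F x$. The vectors of this space that are orthogonal to all of it form $(\SKer Q)/\F x$.
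\end{proof}

\begin{lemma}\label{splitlemma}
If $\SKer Q=\{0\}$, then $V=K \oplus K^\bot$, the restriction $b_K$ of $b$ to $K$ is non-degenerate with Witt index $\nu$, and $\dim K=2\nu$.
\end{lemma}

\begin{proof}
The decomposition and the non-degeneracy follow from $K \cap K^\bot=\{0\}$.
Every totally singular subspace of $V$ lies in $K$, so $b_K$ has Witt index $\nu$. As $b_K$ is alternating, $\dim K=2\nu$.
\end{proof}

\section{Examples of large nilpotent spaces}\label{examplesSection}

For $x,y \in V$, we consider, as in \cite{dSP3}, the endomorphisms
$$x \otimes x : z \mapsto b(x,z)\,x \qquad \text{and} \qquad x \wedge y : z \mapsto b(y,z)\,x+b(x,z)\,y.$$
The first one is $b$-symmetric and the second one is $b$-alternating.

\subsection{Lifting from a quotient}

Let $x$ be a non-zero isotropic vector. Let $(\calE,\overline{\calE})$ stand for either $(\calS_b,\calS_{\overline{b}})$ or $(\calA_b,\calA_{\overline{b}})$, and set
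$$\calE_x:=\{u \in \calE : u(x)=0\}.$$
Every $u \in \calE_x$ is self-adjoint, so it maps $V$ into $x^\bot$. Hence it induces an endomorphism $\overline{u}$ of $\overline{V}$,
and $u$ is nilpotent if and only if $\overline{u}$ is (indeed, $\overline{u}^k=0$ implies $u^{k+2}=0$).

\begin{lemma}\label{liftinglemma}
The linear map $u \mapsto \overline{u}$ sends $\calE_x$ onto $\overline{\calE}$. Its kernel $\calT$ is as follows.
\begin{enumerate}[(a)]
\item If $\calE=\calS_b$, then $\calT=\{\alpha\,x \otimes x+x \wedge y : \alpha \in \F,\ y \in x^\bot\}$ and $\dim \calT=n-1$.
\item If $\calE=\calA_b$, then $\calT=\{x \wedge y : y \in x^\bot\}$ and $\dim \calT=n-2$.
\end{enumerate}
Moreover, $\alpha\,x \otimes x+x \wedge y=0$ if and only if $\alpha=0$ and $y \in \F x$.
\end{lemma}

\begin{proof}
The map $u \mapsto c_u$ identifies $\calE_x$ with the space of symmetric (respectively, alternating) forms on $V/\F x$, and $\overline{\calE}$ with the corresponding space of forms on $\overline{V}$.
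Then $u \mapsto \overline{u}$ becomes the restriction of forms from $V/\F x$ to its hyperplane $\overline{V}$.
So it is surjective, and its kernel has dimension $\binom{n}{2}-\binom{n-1}{2}=n-1$ (respectively, $\binom{n-1}{2}-\binom{n-2}{2}=n-2$).

If $\alpha\,x \otimes x+x \wedge y=0$, evaluating at a vector outside $x^\bot$ gives $y \in \F x$; then $x \wedge y=0$, and so $\alpha=0$. The converse is clear.
Hence the spaces displayed in (a) and (b) have dimensions $n-1$ and $n-2$.
Their elements vanish at $x$ and map $x^\bot$ into $\F x$, so in each case the displayed space is the whole kernel.
\end{proof}

The inverse image in $\calE_x$ of a nilpotent subspace of $\overline{\calE}$ is nilpotent. Therefore:

\begin{cor}\label{lowercor}
One has $s(b) \geq s(\overline{b})+n-1$ and $a(b) \geq a(\overline{b})+n-2$.
\end{cor}

\subsection{Quinlan's example}

\begin{lemma}\label{Quinlanlemma}
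If $\SKer Q=\{0\}$ and $n=2\nu+1$, then $a(b) \geq a(b_K)+2\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{splitlemma}, we have $V=K \oplus \F e$ with $e \in K^\bot$ and $Q(e) \neq 0$.
Take a nilpotent subspace $\calW$ of $\calA_{b_K}$ of dimension $a(b_K)$, and extend each $u \in \calW$ to a nilpotent element of $\calA_b$ by setting $u(e)=0$.
For $(u,y) \in \calW \times K$, the endomorphism $w:=u+e \wedge y$ is $b$-alternating, and
$$w(e)=Q(e)\,y, \qquad w(z)=u(z)+b(y,z)\,e \quad \text{for } z \in K.$$
In particular $(u,y) \mapsto w$ is linear and injective, so it suffices to show that $w$ is nilpotent.

For all $k \geq 0$, we have
$$b\bigl(y,u^{2k}(y)\bigr)=Q\bigl(u^k(y)\bigr)=0 \quad \text{and} \quad b\bigl(y,u^{2k+1}(y)\bigr)=c_u\bigl(u^k(y),u^k(y)\bigr)=0.$$
Hence $w(u^j(y))=u^{j+1}(y)$ for all $j \geq 0$. The space $C:=\Vect(e,y,u(y),u^2(y),\dots)$ is thus stable under $u$ and $w$, and $w$ is nilpotent on $C$.
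Since $e \wedge y$ has its range in $C$, the endomorphisms $w$ and $u$ agree on $V/C$. So $w$ is nilpotent.
\end{proof}

\section{Preliminary results for the upper bounds}\label{toolsSection}

\subsection{An isotropy lemma}

\begin{lemma}\label{isotropylemma}
Every nilpotent $u \in \calS_b$ maps $K^\bot$ into $K$.
\end{lemma}

\begin{proof}
Let $x \in K^\bot$. Suppose that $u(x) \not\in K$, and let $k \geq 1$ be the largest integer with $u^k(x) \not\in K$.
Then $u^{2k}(x) \in K$, whence $Q(u^k(x))=b(x,u^{2k}(x))=0$, a contradiction.
\end{proof}

\subsection{The key identity}

Point (c) of the next lemma is the second orthogonality lemma for tensors of \cite{dSP3}, which was also obtained there by comparing the characteristic polynomials of $u$ and $u+v$.
The relation $\alpha\,b(x,z)=0$, contained in (a), is the first one. The conclusions $Q(z)=0$ in (a) and $Q(y)=0$ in (b) are the two further relations.

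\begin{lemma}\label{keylemma}
Let $x \in K$, $y \in x^\bot$ and $\alpha \in \F$, and set $v:=\alpha\,x \otimes x+x \wedge y$.
Let $u \in \calS_b$ be such that $u$ and $u+v$ are nilpotent, and set $z:=u(x)$.
\begin{enumerate}[(a)]
\item If $\alpha \neq 0$, then $b(x,z)=Q(z)=0$.
\item If $b(x,z) \neq 0$, then $\alpha=Q(y)=0$.
\item If $\alpha=b(x,z)=0$, then $b(y,z)^2=Q(y)\,Q(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $V$ with $\F^n$ and extend $b$ bilinearly to $\F[t]^n$.
The matrix $I_n+tu$ has determinant $1$, and its inverse is the finite sum $R:=\sum_{k \geq 0} t^ku^k$, which is self-adjoint. Define the polynomials
\begin{align*}
f & :=b(x,Rx)=b(x,z)\,t+Q(z)\,t^2+\cdots, \\
g & :=b(y,Rx)=b(x,Ry)=b(y,z)\,t+\cdots, \\
h & :=b(y,Ry)=Q(y)+\cdots,
\end{align*}
where the dots stand for terms of higher degree.

We have $v=AB$, where $A$ is the $n$ by $2$ matrix with columns $x$ and $y$, and $B$ is the $2$ by $n$ matrix whose rows are the linear forms $b(\alpha x+y,-)$ and $b(x,-)$.
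As $u+v$ is nilpotent,
$$1=\det(I_n+tu+tAB)=\det(I_n+tRAB)=\det(I_2+tBRA).$$
The matrix
$$BRA=\begin{bmatrix}
\alpha f+g & \alpha g+h \\
f & g
\end{bmatrix}$$
has trace $\alpha f$ and determinant $g^2+fh$. Hence $t\alpha f+t^2(g^2+fh)=0$, that is, $(\alpha+th)\,(f/t)=g^2$. Written out, this is
$$\bigl(\alpha+Q(y)\,t+\cdots\bigr)\bigl(b(x,z)+Q(z)\,t+\cdots\bigr)=b(y,z)^2\,t^2+\cdots.$$
If one factor on the left has a non-zero constant term, then $t^2$ divides the other one. This gives (a) and (b).
If both constant terms vanish, the coefficients of $t^2$ give (c).
\end{proof}

\subsection{A dimension inequality}

The following lemma takes the place of lemma 4.7 of \cite{dSP3}.

\begin{lemma}\label{dimlemma}
Let $Y$ and $Z$ be linear subspaces of $V$ such that
\begin{equation}\label{relation}
b(y,z)^2=Q(y)\,Q(z) \quad \text{for all } (y,z) \in Y \times Z.
\end{equation}
Then $\dim Y+\dim Z \leq n+1$. Moreover, $\dim Y+\dim Z \leq n$ in each of the following cases:
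\begin{enumerate}[(i)]
\item $Y \subset K$ or $Z \subset K$;
\item $\SKer Q=\{0\}$ and $n \neq 2\nu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the spaces $Y$ and $Z$ are orthogonal and we are done. So assume that there are non-isotropic vectors $y_0 \in Y$ and $z_0 \in Z$.
The space $Z':=Z \cap y_0^\bot$ has codimension at most $1$ in $Z$. By \eqref{relation} with $y=y_0$, it is included in $K$.
By \eqref{relation} again, $Y \subset (Z')^\bot$. Hence $\dim Y+\dim Z \leq n+1$.

Suppose that equality holds and that $\SKer Q=\{0\}$. Then $Y=(Z')^\bot \supset K^\bot$.
By \eqref{relation} with $z=z_0$, every vector of $K^\bot \cap z_0^\bot$ is isotropic, so it lies in $\SKer Q$ and is zero.
Thus $\dim K^\bot \leq 1$. As $K \neq V$, we get $\dim K=n-1$, and Lemma \ref{splitlemma} yields $n=2\nu+1$.
\end{proof}

\section{Nilpotent subspaces of $b$-symmetric or $b$-alternating endomorphisms}\label{proofSection}

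\subsection{The inductive step}

\begin{prop}\label{stepprop}
Let $x$ be a non-zero isotropic vector.
\begin{enumerate}[(a)]
\item One has $s(b)=s(\overline{b})+n-1$.
\item If $x \in \SKer Q$, or if $\SKer Q=\{0\}$ and $n \neq 2\nu+1$, then $a(b)=a(\overline{b})+n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{lowercor}, only the upper bounds remain to be proved.
With the notation of Lemma \ref{liftinglemma}, let $\calV$ be a nilpotent subspace of $\calE$, and set
$$\calV x:=\{u(x) : u \in \calV\} \qquad \text{and} \qquad \overline{\calV}:=\{\overline{u} : u \in \calV \cap \calE_x\}.$$
Then $\overline{\calV}$ is a nilpotent subspace of $\overline{\calE}$. The rank theorem, applied to $u \mapsto u(x)$ and then to $u \mapsto \overline{u}$, gives
$$\dim \calV=\dim \overline{\calV}+d, \qquad \text{where} \quad d:=\dim \calV x+\dim (\calV \cap \calT).$$
We must show that $d \leq n-1$ in (a) and $d \leq n-2$ in (b). Set
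$$Y:=\{y \in x^\bot : x \wedge y \in \calV\} \qquad \text{and} \qquad Z:=\F x \oplus (\calV x \cap x^\bot).$$
The sum is direct because no element of $\calV$ has a non-zero eigenvalue.
Adding a multiple of $x$ to $z$ changes neither $Q(z)$ nor $b(y,z)$ for $y \in Y$. So $Y$ and $Z$ satisfy \eqref{relation}, by Lemma \ref{keylemma}(c).

Put $\epsilon:=1$ if $\calV \cap \calT$ contains some $\alpha\,x \otimes x+x \wedge y$ with $\alpha \neq 0$ and $y \in x^\bot$, and $\epsilon:=0$ otherwise.
Put $\eta:=1$ if $\calV x \not\subset x^\bot$, and $\eta:=0$ otherwise.
By Lemma \ref{liftinglemma}, $\dim(\calV \cap \calT)=\dim Y-1+\epsilon$. Also $\dim \calV x=\dim Z-1+\eta$. Hence
$$d=\dim Y+\dim Z-2+\epsilon+\eta.$$

\medskip
\noindent \textbf{Case 1: $\calE=\calS_b$.}
If $\epsilon=\eta=0$, then $d \leq n-1$ by Lemma \ref{dimlemma}.
If $\epsilon=1$, then Lemma \ref{keylemma}(a) gives $\eta=0$ and $Z \subset K$.
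If $\eta=1$, then Lemma \ref{keylemma}(b) gives $\epsilon=0$ and $Y \subset K$.
In the last two situations, $\epsilon+\eta=1$ and case (i) of Lemma \ref{dimlemma} applies, so again $d \leq n-1$.

\medskip
\noindent \textbf{Case 2: $\calE=\calA_b$, under the assumptions of (b).}
Here $\epsilon=\eta=0$. If $x \in \SKer Q$, then $Z \subset K$ by Lemma \ref{isotropylemma}, which is case (i) of Lemma \ref{dimlemma}.
Otherwise we are in case (ii) of that lemma. Either way, $d \leq n-2$.
\end{proof}

\subsection{Proof of Theorem \ref{maintheo}}

We argue by induction on $n$, and we set $q:=\dim \SKer Q$.
If $\nu=0$, then $K=\{0\}$ and $K^\bot=V$, so $q=0$ and Lemma \ref{isotropylemma} gives $s(b)=a(b)=0$, as required.

Assume that $\nu>0$. Choose a non-zero isotropic vector $x$, taking it in $\SKer Q$ if $q>0$.
By Lemma \ref{quotientlemma}, the form $\overline{b}$ has dimension $n-2$ and Witt index $\nu-1$, so it has the same value of $n-2\nu$ as $b$.
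Proposition \ref{stepprop}(a) and the induction hypothesis give
$$s(b)=(\nu-1)(n-\nu-1)+n-1=\nu(n-\nu),$$
which proves (a). For $a(b)$ there are three cases.

\medskip
\noindent \textbf{Case 1: $n \neq 2\nu+1$.}
By the choice of $x$, Proposition \ref{stepprop}(b) applies, and
$$a(b)=(\nu-1)(n-\nu-2)+n-2=\nu(n-\nu-1).$$

\noindent \textbf{Case 2: $n=2\nu+1$ and $q>0$.}
Proposition \ref{stepprop}(b) applies again, and $\dim \SKer \overline{Q}=q-1$ by Lemma \ref{quotientlemma}. Hence
$$a(b)=(\nu-1)(n-\nu-1)-(q-1)+n-2=\nu(n-\nu)-q.$$

\noindent \textbf{Case 3: $n=2\nu+1$ and $q=0$.}
By Lemma \ref{splitlemma}, the form $b_K$ is non-degenerate, of dimension $2\nu<n$ and Witt index $\nu$. So $a(b_K)=\nu(\nu-1)$ by induction.
Lemma \ref{Quinlanlemma} and the inclusion $\calA_b \subset \calS_b$ now give
$$\nu(\nu+1) \leq a(b) \leq s(b)=\nu(\nu+1).$$
Thus $a(b)=\nu(n-\nu)$, and Theorem \ref{maintheo} is proved. \qed

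\end{document}
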